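\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\one{{\bf 1}}
\def\supp{{\rm Supp}\,}
\def\Ent{{\rm Ent}}
\def\Cov{{\rm Cov}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cU{{\cal U}}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}

\begin{document}
\title{The loss network of Peierls contours\\ beyond the Peierls threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez, Ferrari and Garcia proved that the loss network of Ising contours is exponentially ergodic when a dominating branching process is subcritical. We extend their theorem, in every dimension, strictly past the inverse temperature $\be_P$ at which the Peierls sum diverges. There, contours try to cover each point at infinite total rate. We nevertheless construct the process in infinite volume for an explicit class of initial configurations, and prove exponential convergence with constants independent of the volume. Some restriction on the initial configuration is unavoidable: convergence uniform in the volume and in the initial configuration holds for $\be>\be_P$ and fails for every $\be<\be_P$. We also show that in the plane the theorem does not extend to the whole low-temperature phase, even for initial configurations drawn from equilibrium. Slightly below the critical temperature the network in a slit rectangle has metastable traps, although each contour lives for a time of mean one.
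\end{abstract}

\section{Introduction}

This paper concerns the range of temperatures in which the Peierls contours of the Ising model are brought to equilibrium by their loss network. In this process a contour $\ga$ tries to appear at rate $w(\ga)=e^{-\be|\ga|}$, succeeds if it touches no contour already present, and dies at rate one. Fern\'andez, Ferrari and Garcia (2001), cited below as FFG, dominated the history of the process by a branching process, which is subcritical when
\begin{equation}\label{ffg}
\alpha(\be)=\sup_\ga\frac1{|\ga|}\sum_{\theta\not\sim\ga}|\theta|\,w(\theta)<1 .
\end{equation}
Under this condition their main theorem gives, in an arbitrary volume, uniqueness, exponential convergence in time and in space, exponential mixing and a central limit theorem.

Other criteria for polymer systems have been found since. They include that of Fern\'andez and Procacci (2007) for the cluster expansion, and those of Chen et al.\ (2021) and Friedrich et al.\ (2023) for polymer Markov chains. All of them require the Peierls sum $\sum_{\ga\ni x}w(\ga)$ to be finite, and the spectral criterion of G\"obel et al.\ (2026) for continuum gases assumes the analogous integrability. The sum converges for $\be>\be_P$ and diverges for $\be<\be_P$, where $\be_P$ is the growth rate of the number of contours. For its size in high dimension see Lebowitz and Mazel (1998) and Balister and Bollob\'as (2007).

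Equilibrium theory has no such barrier. Truncated spin correlations decay exponentially at all temperatures below the critical one (Duminil-Copin, Goswami and Raoufi, 2020). In the plane, contours have exponential tails for all $\be>\be_c=\log(1+\sqrt2)$. It is natural to guess that the planar theorem of FFG holds in that whole range.

We prove three results. First, the five conclusions of FFG hold for all $\be>\be_\circ$, where $\be_\circ$ is strictly smaller than $\be_P$ (Theorem \ref{main}). For $\be\le\be_P$ the two dynamical conclusions carry a restriction on the initial configuration. Second, a restriction is necessary for every $\be<\be_P$ (Theorem \ref{sharp}). Thus $\be_P$ is the exact threshold for the theorem as FFG state it. Third, the guess above is false, even for the stationary process (Theorem \ref{trap}).

Here is a guide to the proofs. Section \ref{pat} proves a pattern theorem in the tradition of Kesten (1963) and Madras (1999): most large contours enclose many small cavities. Unit contours settle in these cavities, and when the large contour dies they obstruct its replacement. Section \ref{equ} deduces exponential tails and mixing in equilibrium. Section \ref{ent} proves an entropy inequality. Large contours are removed by a martingale decomposition, as in Lu and Yau (1993). Small ones are treated by the bisection method of Bertini, Cancrini and Cesi (2002), Cesi (2001) and Dai Pra, Paganoni and Posta (2002).

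To pass from entropy decay to local convergence one usually invokes a finite speed of propagation (Stroock and Zegarli\'nski, 1992). The usual proof of that property needs summable rates. Section \ref{dyn} supplies two substitutes: a bound on large contours out of equilibrium, and a propagation bound that relies on the boundedness of the \emph{death} rates. Theorem \ref{main} is assembled in Section \ref{pf1}. Sections \ref{pf2} and \ref{pf3} contain the counterexamples. In both, a large contour that dies is replaced almost at once by another.

Several questions remain open. The difference $\be_P-\be_\circ$ that we obtain is small, and we do not locate the temperature at which traps first appear. We do not decide whether convergence is uniform at $\be=\be_P$. The counterexamples use special volumes, as the statement of FFG permits. We do not prove that the network on all of $\Z^2$ is slow near $\be_c$.

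\section{Definitions and results}

\subsection{The contour model}

Fix $d\ge2$ and $\be>0$. Tile $\R^d$ by unit \emph{cubes} indexed by $\Z^d$. Their faces of dimensions $d-1$ and $d-2$ are \emph{plaquettes} and \emph{ridges}. Distances are measured between centres in the sup norm. A \emph{surface} is a finite set of plaquettes. It \emph{occupies} the ridges of its plaquettes, and it \emph{meets} a set of cubes if it occupies a ridge of one of them. It is \emph{closed} if each ridge lies in an even number of its plaquettes. Every closed surface is the boundary of a unique finite set of cubes, which we call \emph{black}.

A \emph{contour} is a nonempty closed surface connected through ridges, and its size $|\ga|$ is its number of plaquettes. The boundary of one cube is a \emph{seed}; it has weight $w_0=e^{-2d\be}$. Two contours are \emph{compatible} if they occupy no common ridge. A \emph{configuration} $\eta$ is a set of pairwise compatible contours. We write $\ga\sim\eta$ if $\ga$ is compatible with all of them, and $\eta\pm\ga$ for addition and removal.

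For a finite family $G$ of contours, $\mu_G$ is the probability on configurations $\eta\subset G$ proportional to $w(\eta)=\prod_{\ga\in\eta}w(\ga)$. A \emph{volume} is any set $\Lambda$ of plaquettes. Let $G(\Lambda)$ be the family of contours contained in $\Lambda$, and $G(\Lambda,M)$ the subfamily of those of size at most $M$. For finite $\Lambda$ put $\mu^\Lambda=\mu_{G(\Lambda)}$, and let $Z(\Lambda)$ be its normalizing constant. A function $f$ has support $\supp f$ if it depends only on the contours containing a plaquette of that set. Finally,
\begin{equation}
\be_P=\limsup_{n\to\infty}\frac1n\log\nu_n\in(0,\infty),
\end{equation}
where $\nu_n$ counts the contours of size $n$ up to translation. The quantity $\alpha(\be)$ is finite for $\be>\be_P$ and infinite for $\be<\be_P$.

\subsection{The loss network}

Give each contour $\ga$ a Poisson process of \emph{birth marks} of rate $w(\ga)$, and each plaquette a Poisson process of \emph{death marks} of rate one, all independent. The \emph{root} of a contour is its lexicographically first plaquette. A \emph{network} on a family $G$ is a process of configurations $\eta_t\subset G$, adapted to a filtration in which the marks are Poisson, such that each $\one\{\ga\in\eta_t\}$ is right-continuous and changes only as follows:
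\begin{itemize}
\item at a birth mark of $\ga\in G$, the contour is added if $\ga\sim\eta_{t-}$;
\item at a death mark of its root, it is removed if present.
\end{itemize}
A network in $\Lambda$ is a network on $G(\Lambda)$. For finite $G$ this is the Markov chain, reversible for $\mu_G$, with generator
\begin{equation}
{\cal L}f(\eta)=\sum_{\ga\in G:\,\ga\sim\eta}w(\ga)[f(\eta+\ga)-f(\eta)]+\sum_{\ga\in\eta}[f(\eta-\ga)-f(\eta)] .
\end{equation}

A network is \emph{tempered} if there are $B,b>0$ such that, for all ridges $y$ and all $n$ and $t$,
\begin{equation}\label{temp}
\P\bigl(\text{a contour of size}\ge n\text{ occupies $y$ at some time in }[0,t]\bigr)\le B(1+t)e^{-bn}.
\end{equation}
A configuration $\zeta$ in $\Lambda$ is \emph{$r$-regular} if its contours have size at most $r$, and every box of $r^d$ cubes all of whose plaquettes lie in $\Lambda$ is met by one of them. For instance, every maximal configuration of seeds is $r$-regular for $r\ge2d$.

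\subsection{Results}

\begin{thm}\label{main}
Let $d\ge2$ and $r\ge2d$. There is $\be_\circ=\be_\circ(d,r)<\be_P$ such that the following holds for $\be>\be_\circ$ and every finite or infinite volume $\Lambda$. The measures $\mu^D$ converge to a measure $\mu^\Lambda$ as $D\uparrow\Lambda$ along finite sets, and:
\begin{enumerate}
\item Existence and uniqueness. Let the initial configuration be $r$-regular, or have law $\mu^\Lambda$. Then there is an almost surely unique tempered network in $\Lambda$, and $B,b$ depend only on $d,r,\be$. The network started from $\mu^\Lambda$ is stationary, and every stationary tempered network has marginal $\mu^\Lambda$.
\item Exponential time convergence. Every tempered network in $\Lambda$ satisfies
\begin{equation}\label{time}
\E\,\bigl|\E(f(\eta_t)\mid\eta_0)-\mu^\Lambda f\bigr|\le C\,\|f\|_\infty\,|\supp f|\,e^{-ct}.
\end{equation}
If $\be>\be_P$, this holds for every network and every initial configuration.
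\item Exponential space convergence. For $\Lambda\subset\Lambda'$,
\[
|\mu^{\Lambda'}f-\mu^\Lambda f|\le C\|f\|_\infty\sum_{x\in\supp f}e^{-c\,{\rm dist}(x,\Lambda'\setminus\Lambda)} .
\]
\item Exponential mixing. For bounded measurable $f$ and $g$,
\begin{equation}\label{mix}
|\mu^\Lambda(fg)-\mu^\Lambda f\,\mu^\Lambda g|\le C\|f\|_\infty\|g\|_\infty\sum_{x\in\supp f}\ \sum_{x'\in\supp g}e^{-c|x-x'|}.
\end{equation}
\item Central limit theorem. Let $\mu$ be the measure in the whole space and $\tau_z$ the translation by $z$. Let $f$ have finite support, mean zero and a finite moment of some order larger than two. Then $\sigma^2=\sum_z\mu(f\,\tau_zf)$ converges absolutely. If $\sigma^2>0$, then $n^{-d/2}\sum_{z\in[1,n]^d}\tau_zf$ converges in law to a centred normal variable of variance $\sigma^2$.
\end{enumerate}
The constants $C,c>0$ depend only on $d,r,\be$, and in the first assertion of 2 also on $B,b$.
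\end{thm}

For $\be>\be_P$, FFG construct the network from every initial configuration. In that range Theorem \ref{main} therefore gives their main theorem in full, apart from the values of the constants. The range cannot be enlarged, except possibly by its endpoint.

\begin{thm}\label{sharp}
Let $d\ge2$ and $\be<\be_P$. Let $f$ be the indicator that a given plaquette belongs to a contour. For every $t>0$,
\[
\sup_{\Lambda\ {\rm finite}}\ \sup_\zeta\ \bigl|\E(f(\eta_t)\mid\eta_0=\zeta)-\mu^\Lambda f\bigr|=1 .
\]
\end{thm}

Closer to the critical point, starting from equilibrium does not help.

\begin{thm}\label{trap}
Let $d=2$. There are constants $h,C$ such that the following holds for $\be_c\le\be\le\be_c+h^{-2}$ and all large multiples $n$ of $3h$. There are a volume $\Lambda_n$ with $|\Lambda_n|\le5hn$ and a set $\cU$ of configurations such that, with $t_n=e^{n/h}$, the stationary network satisfies
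\[
t_n^{-C}\le\mu^{\Lambda_n}(\cU)\le\tfrac12,\qquad \P\bigl(\eta_t\in\cU\text{ for all }t\le t_n\mid\eta_0\in\cU\bigr)\ge\tfrac34 .
\]
\end{thm}

For $f=\one_\cU$ and $t=t_n$, the left side of \eqref{time} is then at least $t^{-C}/4$, while $|\supp f|=O(\log t)$. So no rate faster than a power of $t$ holds uniformly in the volume.

\section{Patterns}\label{pat}

Throughout the paper $C$ and $c$ are positive constants whose values may change. In this section they depend only on $d$ and $r$.

\subsection{Two elementary facts}

\begin{lemma}\label{count}
At most $Cne^{\be_Pn}$ contours of size $n$ occupy a given ridge.
\end{lemma}
\begin{proof}
Take contours $\partial U,\partial U'$ of sizes $n,n'$. Let $z$ be the lexicographically last cube of $U$, and translate $U'$ so that its first cube is $z+e_1+e_2$. The two contours share a ridge and no plaquette, so their union is a contour of size $n+n'$. The perimeter of the part of $U\cup U'$ with first coordinate at most $m$ grows with each nonempty layer. Hence $n$ and the union determine both contours. Thus $\nu_n\nu_{n'}\le\nu_{n+n'}$, which gives $\nu_n\le e^{\be_Pn}$.
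\end{proof}

Call a cube a \emph{bridge} of a closed surface if it carries plaquettes of two different components. Two plaquettes of a cube share a ridge unless they are opposite, so a bridge carries exactly two plaquettes, opposite to each other. \emph{Changing the colour of a bridge merges all the components that meet it and leaves the others unchanged.} For $d\ge3$ this is because the $2d-2$ new plaquettes are connected and occupy all ridges of the cube. For $d=2$ it is because a connected even graph stays connected when one edge is removed.

\subsection{Insertion of patterns}

Fix an odd $s\ge\max(r+2,9)$ and tile space by \emph{blocks} of $s^d$ cubes. The \emph{core} of a block $Q$ is $Q$ without its outer layer, and $Q^+$ is $Q$ with one layer added. The \emph{checkerboard} is the colouring whose black cubes are those with even coordinate sum. We use two patterns.
\begin{itemize}
\item A contour $\ga$ is \emph{full} at $Q$ if its colouring of $Q$ is the checkerboard. It then contains all plaquettes of all cubes of the core. Let $P(\ga)$ be the set of such blocks.
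\item A contour has a \emph{hole} at $Q$ if its colouring of $Q$ is the checkerboard with the central $3^d$ cubes made white.
\end{itemize}
Suppose $\ga$ has a hole at $Q$, and let $q$ be the seed of the central cube $z$. Then
\begin{equation}\label{seal}
\text{$q$ is the only contour compatible with $\ga$ that meets $z$.}
\end{equation}
Indeed, any other contour meeting $z$ contains the plaquette between $z+u$ and $z+u+v$ for some orthogonal unit vectors $u,v$. One of the cubes $z+2u$, $z+2u+v$ is black, so $\ga$ occupies a ridge of that plaquette.

\begin{lemma}\label{insert}
Let the contour $\ga$ meet the block $Q$. For either pattern, one can change colours within $Q^+$ to obtain a contour showing that pattern at $Q$.
\end{lemma}
\begin{proof}
Consider the colourings that agree with that of $\ga$ outside $Q^+$, equal the checkerboard on $Q$, and have all components of their boundary meeting $Q$. Recolouring $Q$ alone gives one, since a component that did not meet $Q$ would be a component of $\ga$. Choose one with the fewest components. The plaquettes that separate two cubes of $Q$ lie in one component, the \emph{main} one. Suppose there is another component $\theta$.

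Every plaquette of a cube of $Q$ has a ridge occupied by the main component, so $\theta$ contains no such plaquette. Hence $Q$ and all cubes sharing a plaquette with it have the same colour in the colouring defined by $\theta$ alone. Let $W$ be the set of cubes of the other colour. Since $\theta$ meets $Q$, there are $z\in Q$ and orthogonal unit vectors $u,v$ with $z+u+v\in W$. Then $z'=z+u$ and $z+v$ lie outside $Q$, and so $z-v\in Q$. The cube $z'$ carries a plaquette of $\theta$ and is met by the main component. We shall merge all components meeting $z'$ by changing colours in $Q^+\setminus Q$, which contradicts minimality.

If $z'$ is a bridge, we change its colour and are done. Otherwise the plaquettes it carries are exactly those separating it from its neighbours in $W$. Change its colour. It now carries the plaquettes in directions $-u$ and $-v$, so all the plaquettes it carries are in the main component.

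Let $\theta'$ be another component that still meets $z'$, at the ridge in directions $v',v''$. The cube $z'$ now carries neither plaquette at that ridge. So $z'+v'$ and $z'+v''$ belong to $W$, and each carries a plaquette of $\theta'$. One of the two directions, say $v'$, is orthogonal to $u$. The plaquette between $z'+v'\in W$ and $z+v'\notin W$ is present. It shares a ridge with the plaquette between $z$ and $z'$, so it is in the main component. Thus $z'+v'\in Q^+\setminus Q$ is a bridge between $\theta'$ and the main component. No two of these bridges share a plaquette. We change their colours one at a time, skipping those that have ceased to be bridges. This completes the merging and gives a contour full at $Q$.

To make a hole, whiten the central $3^d$ cubes. The seeds of the remaining black cubes of the core form a connected surface, because the remaining shell has thickness at least two. This surface contains every remaining plaquette adjacent to a removed one, so the result is a contour.
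\end{proof}

We fix one such modification for each contour, block and pattern, and call it an \emph{insertion}.

\subsection{The pattern inequality}

A \emph{test weight} is a function $v(\ga)=e^{-\be'|\ga|}2^{-\de|P(\ga)|}$ with $0\le\be'\le\be_P+1$ and $0\le\de\le1$. We extend it multiplicatively to tuples of contours and additively to sets of tuples.

\begin{lemma}\label{pattern}
There is $a=a(d,r)\in(0,1)$ with the following property. Fix a pattern, a test weight $v$, a set $A$ of blocks and $k>0$. Let $\cal S$ be a set of $j$-tuples of contours. Suppose that the members of each tuple together meet at least $k$ blocks of $A$, and show the pattern at most $ak$ times in $A$. Then
\[
v({\cal S})\le2e^{-ak}v({\cal S}'),
\]
where ${\cal S}'$ is the set of tuples obtained from $\cal S$ by zero or more insertions at pairwise non-touching blocks of $A$.
\end{lemma}
\begin{proof}
For each tuple choose at least $2^{-d}k$ pairwise non-touching blocks of $A$, and for each of them a member that meets it. Insertions can be made at any subset of these blocks without interfering with one another. Each divides $v$ by at most a constant $K_0$.

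After $i$ insertions the pattern is shown by at most $ak+3^di$ pairs consisting of a member and a block of $A$. The original tuple and the subset are determined by $i$ of these pairs and the old colours in the corresponding sets $Q^+$. So an image arises in at most $2^{ak}K_1^i$ ways from $i$ insertions, for a constant $K_1$. Give each insertion the factor $\lambda=1/(2K_1)$ and sum over subsets:
\[
(1+\lambda/K_0)^{2^{-d}k}\,v({\cal S})\le2^{ak}\sum_{i\ge0}2^{-i}\,v({\cal S}').
\]
It suffices to take $2a=2^{-d}\log(1+\lambda/K_0)$.
\end{proof}

\begin{lemma}\label{few}
Fix a pattern, a set $A$ of blocks, a ridge $y$ and $\kappa\in(0,1)$. Among the contours of size $n$ occupying $y$, at most $C\kappa^{-2}e^{(\be_P-a\kappa/2)n}$ meet at least $\kappa n$ blocks of $A$ and show the pattern in at most $a\kappa n$ of them.
\end{lemma}
\begin{proof}
Apply Lemma \ref{pattern} with $j=1$, $\de=0$ and $\be'=\be_P+a\kappa/2$. Each image occupies a ridge within distance $s+2$ of $y$. Hence $v({\cal S}')\le C\kappa^{-2}$ by Lemma \ref{count}.
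\end{proof}

A contour of size $n$ meets at least $n/(2ds^d)$ blocks. Put $\kappa_1=a/(2ds^d)$. Call $\ga$ \emph{rich} if it shows each of the two patterns more than $\kappa_1|\ga|$ times, and \emph{poor} otherwise. By Lemma \ref{few},
\begin{equation}\label{poor}
\#\{\text{poor contours of size $n$ occupying }y\}\le Ce^{(\be_P-\kappa_1/2)n}.
\end{equation}

\section{Tails and mixing in equilibrium}\label{equ}

Put $\kappa_2=\kappa_1e^{-2d\be_P}/4$. In this section and the next we assume $\be>\be_P-a\kappa_2/4$, and constants may depend on $\be$.

\subsection{Large contours}

A finite family $G$ is \emph{admissible} if it includes every seed that is a subset of one of its contours. The families $G(D)$ and $G(D,M)$ are admissible. Given $\eta\subset G$, call a block \emph{marked} if its central seed belongs to $\eta$ or does not belong to $G$. If $\be\le\be_P$ and $\ga$ is rich, put
\[
V_\ga=\{\ga\sim\eta\text{ and at least $\kappa_2|\ga|$ holes of $\ga$ are marked}\}.
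\]
In all other cases put $V_\ga=\{\ga\sim\eta\}$.

\begin{lemma}\label{tails}
The following hold uniformly in admissible $G$, in $\ga\in G$, in the ridge $y$ and in $n$.
\begin{itemize}
\item[(i)] For every $\eta\subset G$, the sum of $w(\theta)\one_{V_\theta}(\eta)$ over the contours $\theta\in G$ of size $n$ occupying $y$ is at most $Ce^{-cn}$.
\item[(ii)] Under $\mu_G(\,\cdot\mid\ga\sim\eta)$, the seeds of $G$ in the holes of $\ga$ are present independently of each other and of all other contours. They determine $V_\ga$, and $\mu_G(V_\ga^c\mid\ga\sim\eta)\le e^{-c|\ga|}$.
\item[(iii)] We have $\mu_G(\ga\in\eta)\ge e^{-C|\ga|}$ and
\begin{equation}\label{tail}
\mu_G(\text{a contour of size}\ge n\text{ occupies }y)\le Ce^{-cn}.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $\be>\be_P$ use Lemma \ref{count}. Otherwise, poor contours are handled by \eqref{poor}. A contour of $G$ compatible with $\eta$ is full at no marked block, for it would contain the central seed of that block. So rich contours are handled by Lemma \ref{few}, with $A$ the set of marked blocks and $\kappa=\kappa_2$.

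(ii) Independence follows from \eqref{seal}. For $\be\le\be_P$ each hole is marked with probability at least $w_0/(1+w_0)\ge e^{-2d\be_P}/2$. A rich contour thus has on average at least $2\kappa_2|\ga|$ marked holes, and Chernoff's bound applies.

(iii) For large $|\ga|$, part (ii) gives $\mu_G(\ga\in\eta)=w(\ga)\mu_G(\ga\sim\eta)\le2w(\ga)\mu_G(V_\ga)$. Then (i) gives \eqref{tail}. Choose $n$ so that its right side is at most $1/2$. A smaller contour occupying $y$ has probability at most $\mu_G(y\text{ is unoccupied})$. Hence this last probability is at least $c$. Conditioning on a ridge being unoccupied yields another admissible family, so $\mu_G(\ga\sim\eta)\ge e^{-C|\ga|}$.
\end{proof}

\subsection{Mixing}

Let $D$ be finite. With spin $-1$ on black cubes, $\mu^D$ is an Ising ferromagnet with plus boundary condition and infinite coupling across the plaquettes outside $D$. The event that no plaquette of a set $E$ is used has probability $Z(D\setminus E)/Z(D)$. Its indicator is a product of factors $(1+\sigma_z\sigma_{z'})/2$. Griffiths' inequalities (Kelly and Sherman, 1968) state that products of spins have nonnegative means and covariances. Therefore $Z(D\setminus\{x\})\ge Z(D)/2$, and
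\begin{equation}\label{gks}
J_D(E,E'):=\log\frac{Z(D)\,Z(D\setminus(E\cup E'))}{Z(D\setminus E)\,Z(D\setminus E')}\ge0 .
\end{equation}

For a set $\Upsilon$ of plaquettes, let $X_\Upsilon$ be the set of contours of $\eta$ containing one of them. For a possible value $\Gamma$ of $X_\Upsilon$, let $E$ consist of $\Upsilon$ and all plaquettes with a ridge occupied by $\Gamma$. Then $\mu^D(X_\Upsilon=\Gamma)=w(\Gamma)Z(D\setminus E)/Z(D)$. Define $E'$ from $\Upsilon',\Gamma'$ in the same way. If $E\cap E'=\emptyset$, the same formula for $\Upsilon\cup\Upsilon'$ gives
\begin{equation}\label{ratio}
\mu^D(X_\Upsilon=\Gamma,\,X_{\Upsilon'}=\Gamma')=e^{J_D(E,E')}\,\mu^D(X_\Upsilon=\Gamma)\,\mu^D(X_{\Upsilon'}=\Gamma').
\end{equation}

\begin{lemma}\label{mixing}
The bound \eqref{mix} holds in every finite volume. For disjoint $E,E'$,
\[
0\le J_D(E,E')\le C\sum_{x\in E\cap D}\ \sum_{x'\in E'\cap D}e^{-c|x-x'|}.
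\]
\end{lemma}
\begin{proof}
By \eqref{gks} and \eqref{ratio}, the joint law of $X_\Upsilon,X_{\Upsilon'}$ is at least the product of its marginals on pairs with $E\cap E'=\emptyset$. The total variation distance between the two laws is therefore at most the product probability that $E\cap E'\ne\emptyset$. That event requires, for some $x\in\Upsilon$ and $x'\in\Upsilon'$, either $|x-x'|\le4$ or a contour of size at least $|x-x'|/4$ through $x$ or $x'$. Now \eqref{tail} gives \eqref{mix}.

For single plaquettes, $J_D(\{x\},\{x'\})$ is at most four times the covariance of the events that $x$ and $x'$ are unused. Removing the plaquettes of $E$ and $E'$ one at a time writes $J_D(E,E')$ as a double sum of such terms, in subvolumes of $D$.
\end{proof}

\section{Decay of entropy}\label{ent}

Write $\Ent\,f=\mu(f\log f)-\mu f\log\mu f$, and for $x,y>0$ put
\[
\Psi(x,y)=(x-y)\log\frac xy,\qquad\Phi(x,y)=x\log\frac xy-x+y .
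\]
The function $\Psi$ is jointly convex, and
\[
(\sqrt x-\sqrt y)^2\le\Phi(x,y)\le\min\Bigl\{\Psi(x,y),\ \frac{(x-y)^2}y,\ C(\sqrt x-\sqrt y)^2\Bigl(1+\log_+\frac xy\Bigr)\Bigr\}.
\]
For $f>0$ let $\psi_\ga(\eta)=\Psi(f(\eta),f(\eta-\ga))$ if $\ga\in\eta$, and $\psi_\ga(\eta)=0$ otherwise. If $f$ is the density of the law of a finite network, its entropy decreases at rate $\sum_\ga\mu(\psi_\ga)$.

\begin{thm}\label{mlsi}
There are $K$ and $C$ such that, for every finite $D$ and every integer $M\ge K\log|D|$, the measure $\mu=\mu_{G(D,M)}$ satisfies $\Ent\,f\le C\sum_\ga\mu(\psi_\ga)$ for all $f>0$.
\end{thm}

We let each contour borrow the entropy production of the seeds in its holes:
\[
\cD_\ga=\mu\Bigl(\psi_\ga+\one\{\ga\in\eta\}\sum_{q\text{ in a hole of }\ga}\psi_q\Bigr).
\]
Two compatible contours cannot have holes at the same block, so $\sum\cD_\ga\le2\sum\mu(\psi_\ga)$. It suffices to bound $\Ent\,f$ by $C\sum\cD_\ga$. Let $N=|D|$ be large and $\ell=\lceil K\log N\rceil$. Contours of size greater than $\ell$ are called \emph{large}.

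\subsection{Removal of the large contours}

\begin{lemma}\label{large}
Let $\cF$ be the $\sigma$-algebra generated by the large contours. If $K$ and then $N$ are large enough,
\[
(1-N^{-1})\,\Ent\,f\le\mu\bigl[\Ent(f\mid\cF)\bigr]+C_0\sum_{\ga\ {\rm large}}\cD_\ga .
\]
\end{lemma}
\begin{proof}
Assume $\mu f=1$. List the large contours as $\ga_1,\ga_2,\dots$, let $\cF_i$ record which of the first $i$ are present, and put $f_i=\mu(f\mid\cF_i)$. Then
\[
\Ent\,f=\mu[\Ent(f\mid\cF)]+\sum_i\mu[\Ent(f_i\mid\cF_{i-1})].
\]
Fix $\ga=\ga_i$, of size $n$, and let $\pi=\mu(\,\cdot\mid\cF_{i-1})$. Apart from the revealed contours, $\pi$ is the measure of an admissible family. We may assume that $p=\pi(\ga\in\eta)$ is positive. Then $e^{-Cn}\le p\le1/2$ by Lemma \ref{tails}. Put $\pi'=\pi(\,\cdot\mid\ga\sim\eta)$, $g(\eta)=f(\eta+\ga)$, $V=V_\ga$, and
\[
F=\pi f,\qquad F_1=\pi'g=\pi(f\mid\ga\in\eta),\qquad F_2=\pi'(g\mid V),\qquad F_3=\pi'(f\mid V).
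\]
With $F_0=\pi(f\mid\ga\notin\eta)$, the increment $\Ent(f_i\mid\cF_{i-1})$ equals $p\Phi(F_1,F)+(1-p)\Phi(F_0,F)$. Since $pF_1\le F$, the second term is at most $2p^2(F_1-F)^2/F\le8p(\sqrt{F_1}-\sqrt F)^2$. So the increment is at most $CpH$, where
\[
H=(\sqrt{F_1}-\sqrt F)^2\bigl(1+\log_+(F_1/F)\bigr),\qquad\text{and}\qquad\log(F_1/F)\le Cn .
\]

Let $\Delta$ be the mean under $\pi(\,\cdot\mid\ga\in\eta)$ of the integrand of $\cD_\ga$, so that $\mu(p\Delta)=\cD_\ga$. As $\pi'(V)\ge1/2$, convexity gives $\Psi(F_2,F_3)\le2\Delta$.

Under $\pi'$ the seeds in the holes of $\ga$ are independent, and independent of the rest. Entropy is subadditive over independent coordinates, and in one coordinate it is at most $\Cov(g,\log g)$. So the entropy of $g$ in these seeds, averaged over the rest, is at most $\Delta$. By convexity, the same bound holds for the entropy of the conditional mean of $g$ given $\one_V$:
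\[
\pi'(V)\,\Phi(F_2,F_1)+\pi'(V^c)\,\Phi\bigl(\pi'(g\mid V^c),F_1\bigr)\le\Delta .
\]
The first term, together with the bound on $\Psi(F_2,F_3)$, gives $(\sqrt{F_1}-\sqrt{F_3})^2\le8\Delta$. If $F_2\le F_1/2$, then $\pi'(g\one_{V^c})\ge F_1/2$ although $\pi'(V^c)\le e^{-cn}$. In that case the second term gives $\Delta\ge cnF_1$.

We claim that for each $\ep>0$ and all large $n$,
\begin{equation}\label{claim}
H\le C_\ep\Delta+Cne^{\ep n}(\sqrt{F_3}-\sqrt F)^2 .
\end{equation}
If $F_1\le64F$, this follows from the triangle inequality. Otherwise $H\le2F_1\log(F_1/F)\le CnF_1$, and there are three cases.
\begin{itemize}
\item If $F_2\le F_1/2$, then $H\le C\Delta$.
\item If $F_3>\max(4F,e^{-\ep n}F_1)$, then $F_1\le4e^{\ep n}(\sqrt{F_3}-\sqrt F)^2$.
\item Otherwise $F_2/F_3\ge\min\{F_1/(8F),e^{\ep n}/2\}\ge8$, and $\log(F_2/F_3)\ge c_\ep\log(F_1/F)$. Hence $H\le C_\ep\Psi(F_2,F_3)$.
\end{itemize}
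This proves \eqref{claim}.

It remains to sum the last term of \eqref{claim}. Let $Y=(\sqrt f-1)^2$, and let $Y^*$ be the maximum of $Y$ and all the $\mu(Y\mid\cF_i)$. The function $(\sqrt x-1)^2$ is convex and $p\le2w(\ga)\pi(V)$, so
\[
p(\sqrt{F_3}-\sqrt F)^2\le8w(\ga)\,\pi(\one_VY^*).
\]
Fix $\ep$ small. By the pointwise bound of Lemma \ref{tails}(i), the total contribution of these terms is at most $CNe^{-c\ell}\mu(Y^*)$. Every configuration has probability at least $e^{-CN}$, so $Y^*\le e^{CN}\mu Y$. Integrating Doob's inequality $\mu(Y^*>x)\le\mu Y/x$ gives $\mu Y^*\le CN\mu Y\le CN\,\Ent\,f$. Finally, $CN^2e^{-c\ell}\le N^{-1}$ if $K$ is large.
\end{proof}

\subsection{Bisection. Proof of Theorem \ref{mlsi}}

Let $C(N)$ be the least constant, not smaller than $C_0$, such that $\Ent\,f\le C(N)\sum\cD_\ga$ whenever $|D|\le N$ and $M\ge K\log|D|$. It is finite, since up to isomorphism only finitely many finite irreducible reversible chains are involved. Put $\vartheta=1-1/(4d)$.

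Let $|D|=N$. For each coordinate, take the interval between its $\lceil N/4d\rceil$-th smallest and $\lceil N/4d\rceil$-th largest values on $D$. The product of these intervals contains half of $D$, so one of them has length at least $cN^{1/d}$. In its interior choose $m=\lceil N^{1/2d}\rceil$ disjoint closed intervals of length $5\ell$. Each defines a slab with at least $N/4d$ plaquettes of $D$ on either side.

Given $\cF$, the remaining contours have law $\mu'=\mu_{G(D',\ell)}$ for some $D'\subset D$. Fix a slab, let $\Upsilon,\Upsilon'$ be the parts of $D'$ on its two sides, and put $X=X_\Upsilon$, $X'=X_{\Upsilon'}$. Formula \eqref{ratio} holds for $\mu'$, with partition functions restricted to contours of size at most $\ell$. By \eqref{tail}, the restriction changes each of them by a factor $1+O(Ne^{-c\ell})$. The sets $E,E'$ are at distance at least $\ell$. By Lemma \ref{mixing}, if $K$ is large, the density of the joint law of $X,X'$ with respect to the product law is within $1/(2N)$ of one.

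Normalize $\mu'f=1$, and let $f_X,f_{X'}$ be the conditional means of $f$. The variational formula for entropy and Pinsker's inequality give, under $\mu'$,
\begin{align*}
\Ent\,f_X+\Ent\,f_{X'}-\Ent\,f&\le\log\mu'(f_Xf_{X'})\le\Cov(f_X,f_{X'})\\
&\le\frac{\|f_X-1\|_1\|f_{X'}-1\|_1}{2N}\le\frac{\Ent\,f}N .
\end{align*}
Equivalently,
\[
(1-N^{-1})\,\Ent\,f\le\mu'[\Ent(f\mid X)]+\mu'[\Ent(f\mid X')].
\]
Each conditional law on the right has the form $\mu_{G(D'',\ell)}$ with $|D''|\le\vartheta N$. So the right side is at most $C(\vartheta N)\sum\cD_\ga$, where the forms refer to $\mu'$ and only contours inside the slab are counted twice. Average over the $m$ slabs and over $\cF$, and use Lemma \ref{large}. We obtain, for large $N$,
\[
C(N)\le(1+CN^{-1/2d})\,C(\vartheta N).
\]
Hence $C(N)$ is bounded. \hfill$\square$

\section{Large contours and discrepancies out of equilibrium}\label{dyn}

\subsection{Regular initial configurations}

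\begin{lemma}\label{regular}
There is $\de=\de(d,r)>0$ with the following property. For $\be>\be_P-\de\kappa_1/4$, every network in a finite volume started from an $r$-regular configuration satisfies \eqref{temp}, with $B,b$ depending only on $d,r,\be$.
\end{lemma}
\begin{proof}
For $\be>\be_P$ it suffices to count birth marks, so let $\be\le\be_P$. The constants $C$ in this proof do not depend on $\de$ or $\be$. Put $v(\ga)=w(\ga)2^{-\de|P(\ga)|}$. Lemma \ref{count} for rich contours and \eqref{poor} for poor ones give
\begin{equation}\label{vsum}
\sum_{\ga\text{ occupies }y,\ |\ga|=n}v(\ga)\le Cne^{-\de\kappa_1n/4},
\end{equation}
and the sum over $n$ is at most $C\de^{-2}$. Put
\[
\chi(k)=\min(1,8\cdot2^{-\de k}),\qquad m(\ga)=w(\ga)\chi(|P(\ga)|)+\one\{|\ga|\le r\}\le Cv(\ga).
\]
Extend $m$ multiplicatively to families, and note that $\chi(k+k')\le\chi(k)\chi(k')$.

\emph{Jams.} Let $\rho=4\de e^{2d\be_P}$, and let $A$ be a set of $k$ blocks. A \emph{jam} of $A$ is a configuration $\Theta$ of at most $\de k$ contours, each meeting the core of a block of $A$, which together meet at least $k/2$ blocks of $A$ and have at most $(\rho+\de)k$ holes in $A$. Take $\de$ so small that $\rho+\de\le a/2$. Lemma \ref{pattern}, applied to the orderings of jams, gives
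\begin{equation}\label{jam}
\sum_\Theta m(\Theta)\le2e^{-ak/2}\sum_{j\le\de k}\frac{(Ck\de^{-2})^j}{j!}\le2e^{-ak/2}(C\de^{-3})^{\de k}\le2\cdot2^{-\de k},
\end{equation}
provided $\de\le2^{-d}$ is small enough. We fix such a $\de$.

\emph{A closed system of inequalities.} Consider pairs $(A,\Gamma)$, where $A$ is a set of blocks whose cores have all their plaquettes in $\Lambda$, and $\Gamma$ is a configuration in $\Lambda$ meeting none of these cores. Let $N_A(\eta)$ count the contours of $\eta$ that meet one of the cores. Let $O_A(\eta)$ count the blocks of $A$ whose central seed is compatible with $\eta$. Put
\[
u_t(A,\Gamma)=\E\bigl[2^{-N_A(\eta_t)}\one\{\Gamma\subset\eta_t\}\bigr].
\]
Deaths in $\Gamma$ contribute $-|\Gamma|u_t(A,\Gamma)$ to the time derivative. A contour $\ga\in\Gamma$ can be born only if no contour meets the cores of $P(\ga)$. So its birth contributes at most $w(\ga)u_t(A\cup P(\ga),\Gamma-\ga)$. Other deaths, and births of central seeds of $A$, contribute the mean of
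\[
\one\{\Gamma\subset\eta_t\}\,2^{-N_A}(N_A-w_0O_A/2).
\]
The remaining births contribute at most zero.

Let $k=|A|>3/\de$. Suppose that $N_A\le\de k$ and $O_A<\rho k$. Then the contours counted by $N_A$ form a jam. Indeed, they meet every block not counted by $O_A$. By \eqref{seal}, each of their holes in $A$ is counted by $O_A$ or contains a seed counted by $N_A$. Since $w_0\rho\ge4\de$ and $x2^{-x}$ decreases for $x\ge3$, we have in all cases
\[
2^{-N_A}(N_A-w_0O_A/2)\le\de k\Bigl(-2^{-N_A}+2\cdot2^{-\de k}+2\sum_\Theta\one\{\Theta\subset\eta\}\Bigr).
\]
Consequently, for $k>3/\de$ and also for $k=0$,
\begin{align*}
\frac d{dt}u_t(A,\Gamma)\le{}&-(|\Gamma|+\de k)\,u_t(A,\Gamma)+\sum_{\ga\in\Gamma}w(\ga)\,u_t(A\cup P(\ga),\Gamma-\ga)\\
&+2\de k\Bigl(2^{-\de k}u_t(\emptyset,\Gamma)+\sum_\Theta u_t(\emptyset,\Gamma\cup\Theta)\Bigr).
\end{align*}
Here each jam $\Theta$ is disjoint from $\Gamma$, and its term vanishes unless $\Gamma\cup\Theta$ is a configuration in $\Lambda$.

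\emph{A supersolution.} Let $u^*(A,\Gamma)=\chi(|A|)m(\Gamma)$, and let $R(t)$ be the maximum of $u_t/u^*$ over the finitely many pairs with $k=0$ or $k>3/\de$. This also bounds the ratio for the other pairs, because for them $u_t(A,\Gamma)\le u_t(\emptyset,\Gamma)$ and $u^*(A,\Gamma)=u^*(\emptyset,\Gamma)$. By \eqref{jam} and the submultiplicativity of $\chi$,
\[
\frac d{dt}u_t(A,\Gamma)\le(|\Gamma|+\de k)\bigl(R(t)u^*(A,\Gamma)-u_t(A,\Gamma)\bigr).
\]
The right side vanishes at a maximizing pair, so $R$ is nonincreasing.

At time zero every core in $A$ is met by a contour of size at most $r$, and such a contour meets at most $2^d$ blocks. So $N_A\ge\de k$, and $R(0)\le1$. We conclude that, for every $\ga$ in $\Lambda$,
\[
\P(\ga\sim\eta_t)\le u_t(P(\ga),\emptyset)\le8\cdot2^{-\de|P(\ga)|}.
\]
The mean number of births of $\ga$ in $[0,t]$ is thus at most $8tv(\ga)$. Now \eqref{vsum} finishes the proof.
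\end{proof}

\subsection{Propagation of discrepancies}

The next lemma holds at every temperature. Fix a plaquette $x$ and a large integer $M$, and put $L=M^{2d+6}$. Call a contour \emph{local} if it has size at most $M$ and lies within distance $2L$ of $x$.

\begin{lemma}\label{speed}
Let $\eta,\eta'$ be networks driven by the same marks, on families having the same local contours. Let $\cB$ be the event that a local contour belongs to only one of $\eta_0,\eta'_0$, or that during $[0,M]$ either network contains a contour of size greater than $M$ with a plaquette within distance $2L$ of $x$. Then
\[
\P\bigl(\cB^c,\text{ and the contours through $x$ differ at some time in }[0,M]\bigr)\le e^{-M}.
\]
\end{lemma}
\begin{proof}
\emph{Effective birth rates.} In either network, let $R_y(t)\le e^{CM}$ be the total rate of successful births of contours of size at most $M$ occupying the ridge $y$. Let $N_y$ count these births in $[0,M]$, and put $I_y=\int_0^MR_y(t)\,dt$. Two such births are separated by the death of such a contour, and these deaths have intensity at most one. Hence $\E e^{N_y}\le e^{1+(e-1)M}$. The exponential martingale gives $\E\exp((1-e^{-1})I_y-N_y)=1$. By the Cauchy--Schwarz and Markov inequalities, $\P(I_y>10M)\le e^{-2M}$. At a cost $CL^de^{-2M}$ we may assume that $I_y\le10M$ in both networks for all $y$ within distance $L$ of $x$.

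On $\cB^c$, the rate $R_y$ can increase only at a death mark within distance $3M$ of $y$. If there is no such mark in $(u,t)$, then $(t-u)R_y(t-)\le I_y$. With $\varphi(t)=\min(e^{CM},10M/t)$, it follows that
\begin{equation}\label{hazard}
R_y(t-)\le H_y(t):=\varphi(t)+\sum_u\varphi(t-u),
\end{equation}
where $u$ runs over the times of those marks in $(0,t)$. We have $\int_0^M\varphi\le CM^2$. So $\E H_y$ is bounded by a function independent of $y$ whose integral over $[0,M]$ is at most $CM^{d+3}$.

\emph{Chains.} On $\cB^c$, a discrepancy at a local contour can only be created by a birth mark accepted in one network and refused in the other. The refusal is due to an incompatible contour at which there was already a discrepancy. Local contours have finitely many marks in $[0,M]$. So a discrepancy at $x$ yields a chain of contours, each incompatible with the next, that leads from $x$ to distance greater than $L$. All of them have size at most $M$, and all but the last are born in one of the networks, at decreasing times.

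Let $y_1$ be a ridge of $x$. Given $y_j$, take the last contour of the chain that occupies a ridge within distance $7M$ of $y_j$, and let $y_{j+1}$ be a ridge occupied by the next one. We obtain $k=M^{2d+4}$ ridges within distance $L$ of $x$. Their mutual distances exceed $7M$, and $|y_{j+1}-y_j|\le9M$. Births obeying \eqref{hazard} occur at them at times $t_1>\dots>t_k$.

Fix such a sequence of ridges and condition on all death marks. The births at $y_j$ that obey \eqref{hazard}, in either network, have intensity at most $2H_{y_j}$. The mean number of choices of the times is therefore at most the integral of $\prod_j2H_{y_j}(t_j)$ over $M\ge t_1>\dots>t_k>0$. The $H_{y_j}$ are independent, so this has mean at most $(CM^{d+3})^k/k!$. There are at most $(CM^d)^k$ sequences, and $(CM^{2d+3})^k/k!\le e^{-2M}$ for large $M$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Take $\be_\circ=\be_P-\min(a\kappa_2,\de\kappa_1,\be_P)/4$.

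\paragraph{Space convergence and mixing.} Removing a plaquette $x'$ from a finite volume amounts to conditioning on an event of probability at least $1/2$ with support $\{x'\}$. By Lemma \ref{mixing}, this changes the mean of $f$ by at most $C\|f\|_\infty\sum_{x\in\supp f}e^{-c|x-x'|}$. Summing over $x'$ gives statement 3 for finite volumes. So for each finite $\Upsilon$ the law of $X_\Upsilon$ converges in total variation as $D\uparrow\Lambda$. This defines $\mu^\Lambda$, and statements 3 and 4 pass to the limit. Infinite supports are handled by approximation.

\paragraph{Central limit theorem.} We argue as FFG do. By statement 3, $\mu$ is translation invariant. Let $\alpha_{2,\infty}(n)$ be the strong mixing coefficient of the field $(\tau_zf)$ between two sites and an arbitrary set at distance at least $n$ from them. By statement 4 it decays exponentially. The theorem of Bolthausen (1982), with his Remark 1, gives statement 5 whenever $f\in L^{2+\ep}$ and $\sum_nn^{d-1}\alpha_{2,\infty}(n)^{\ep/(2+\ep)}<\infty$.

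\paragraph{Time convergence.} Let $\Upsilon=\supp f$. We may assume that $t$ is large and $|\Upsilon|\le e^{t/2K}$, since otherwise \eqref{time} is trivial. Put $M=\lceil t\rceil$, and let $D$ be the part of $\Lambda$ within distance $2L$ of $\Upsilon$. Then $|D|\le C|\Upsilon|L^d$ and $M\ge K\log|D|$. Let $\eta'$ be the network on $G(D,M)$, driven by the same marks and started at time $t/2$ from $\eta_{t/2}\cap G(D,M)$.

Apply Lemma \ref{speed} from time $t/2$ at each $x\in\Upsilon$. If $\eta$ is tempered, $\P(\cB)\le CBL^dMe^{-bM}$. If $\be>\be_P$ and $\eta$ is arbitrary, $\cB$ requires an initial contour to survive until time $t/2$, or a birth mark of a contour larger than $M$. Then $\P(\cB)\le CL^d(e^{-t/2}+Me^{-cM})$. In both cases
\[
\P\bigl(f(\eta_t)\ne f(\eta'_t)\bigr)\le C|\Upsilon|e^{-ct}.
\]
Given the past at time $t/2$, the entropy of $\eta'$ relative to $\mu_{G(D,M)}$ is initially at most $C|D|$. By Theorem \ref{mlsi} it is at most $C|D|e^{-ct}$ at time $t$, and Pinsker's inequality turns this into a total variation bound. By \eqref{tail}, $\mu_{G(D,M)}$ is within $C|D|e^{-cM}$ of $\mu^D$. By statement 3, $|\mu^Df-\mu^\Lambda f|\le C\|f\|_\infty|\Upsilon|e^{-cL}$. Since $L$ is polynomial in $t$, these estimates give \eqref{time}.

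\paragraph{Existence and uniqueness.} We first choose finite volumes $D_m\uparrow\Lambda$ and initial configurations $\zeta_m$ that eventually agree with the prescribed one at each plaquette.

For an $r$-regular $\zeta$, let $\zeta_m$ consist of its contours that meet the box $[-m,m]^d$. Let $D_m$ consist of their plaquettes and the plaquettes of $\Lambda$ belonging to cubes of that box. Then $\zeta_m$ is $r$-regular in $D_m$, and Lemma \ref{regular} applies. For the initial law $\mu^\Lambda$, take $\zeta_m$ of law $\mu^{D_m}$, coupled by Skorokhod's theorem. In equilibrium $\ga$ is born at mean rate $\mu^{D_m}(\ga\in\eta)$, so \eqref{tail} applies. In both cases the networks $\eta^m$, driven by common marks, satisfy \eqref{temp} uniformly in $m$.

By Lemma \ref{speed},
\[
\limsup_{m,m'\to\infty}\P\bigl(\eta^m,\eta^{m'}\text{ differ at $x$ during }[0,M]\bigr)\le e^{-M}+CL^dMe^{-bM}.
\]
The left side is nondecreasing in $M$, so it is zero. Along a subsequence, the trajectory at each plaquette on each bounded time interval is almost surely eventually constant. Whether a birth succeeds depends on finitely many plaquettes, so the limit is a network. It is tempered, and in the second case stationary.

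Conversely, compare any tempered network with the finite network on its local contours, started from the restriction of $\eta_0$. By Lemma \ref{speed} they agree at $x$ during $[0,M]$ with probability tending to one. So the network is determined by $\eta_0$ and the marks. The last assertion of statement 1 follows from \eqref{time}. \hfill$\square$

\section{Proof of Theorem \ref{sharp}. Delayed rebirths}\label{pf2}

Let $\be<\be_P$. We use many initial contours, each covering two large reservoirs. When one of them dies, a new contour joins its two reservoirs along the cheapest route, and all these routes share a plaquette. We call the first coordinate the \emph{height}.

\subsection{Reservoirs}

A \emph{reservoir} is a translate of the box of cubes $[1,\ell]\times[1,K]^{d-1}$, with $K$ and $\ell$ odd. Let $W(\ell)$ be the total weight of the contours whose black cubes lie in this box. Let $W_*(\ell)$ be the weight of those for which the corner $(1,\dots,1)$ is black. The gluing below is similar to that used for self-avoiding walks by Duminil-Copin, Kozma and Yadin (2014).

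\begin{lemma}\label{res}
For a suitable $K$, we have $W(\ell)\to\infty$ and $\limsup W_*(\ell)^2/W(\ell)=\infty$ along odd $\ell$.
\end{lemma}
\begin{proof}
Since $\be<\be_P$, there are $n$ and $z$ such that the contours of size $n$ with first black cube $0$ and last black cube $z$ have total weight at least $2e^{2d\be}$. Stack $j$ of them, reflecting every second one in the height coordinate. Leave one layer between consecutive ones, align their extreme cubes, and blacken the bridge between these cubes. Each bridge adds fewer than $2d$ plaquettes, and the horizontal displacements cancel in pairs. We get contours of total weight at least $2^j$ in a box of height $j(n+1)$ and width $K=4n+1$. So $e^{c\ell}\le W(\ell)\le e^{C\ell}$ for large $\ell$.

Given a contour in the reservoir, shift its lowest black layer to height $3$, blacken layer $1$, and blacken a bridge in layer $2$. This shows that $W_*(\ell+2)\ge cW(\ell)/\ell$. By the upper bound on $W$, we have $W(\ell+2)\le C'W(\ell)$ for infinitely many odd $\ell$. The claim follows.
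\end{proof}

\subsection{The volume and the dynamics}

Fix $t$ and $\ep\in(0,t)$. We choose large integers $N,R,\ell,H$, in this order. For $1\le i\le2N$, put $o_i=i(K+9)$ and translate the reservoir by $o_ie_2$. Add the following \emph{thin} sets of cubes, whose coordinates after the second all equal $1$:
\begin{itemize}
\item the \emph{connectors} $T_i=[-R,0]\times\{o_i\}$;
\item the \emph{comb} $\Sigma$, made of the row $\{-R-2\}\times[o_1-1,o_{2N}-1]$ and the cubes $(-R-1,o_i-1)$;
\item for odd $i$, a \emph{handle}, made of the columns $[\ell+1,\ell+H]\times\{o_i,o_{i+1}\}$ and the row joining their tops.
\end{itemize}
Let $\Lambda$ consist of the boundaries of the thin sets and all plaquettes of the cubes of the reservoirs. Connector $i$ shares one ridge with the comb and one with reservoir $i$. Handle $i$ shares one ridge with each of the reservoirs $i$ and $i+1$. There are no other contacts. Let the plaquette defining $f$ lie in $\partial\Sigma$, which can be arranged by a lattice symmetry.

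For odd $i$, colour reservoirs $i$ and $i+1$ as checkerboards with black corners, and colour handle $i$ black. This defines one contour $\zeta_i$. While it lives, no other contour can use a plaquette of these two reservoirs. We start from $\zeta=\{\zeta_i:i\text{ odd}\}$.

Apart from the contacts, each ridge on the boundary of a thin set lies in exactly two plaquettes of $\Lambda$. So the number of contours in $\Lambda$ is bounded independently of $H$, and those using a handle have size at least $H$. Their total weight tends to zero as $H\to\infty$.

Without the handles the contacts form a tree. No surface has exactly one ridge lying in an odd number of its plaquettes. Working from the leaves, we see that a contour avoiding the handles has a closed restriction to each piece. It thus contains all or none of $\partial\Sigma$ and of each $\partial T_i$. Erasing $\partial\Sigma$ is injective on the closed surfaces containing it. Hence, for large $N$ and $H$,
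\[
\mu^\Lambda f\le w(\partial\Sigma)+\ep\le2\ep .
\]

Call a birth \emph{exceptional} if it uses a handle, or a connector without the comb. A contour that uses $T_i$ but no handle and not the comb is $\partial T_i$, possibly joined to a contour of reservoir $i$ at the contact ridge. The mean number of births at any ridge in $[0,t]$ is at most $1+t$. So the mean number of births of such contours is at most $(1+2t)w(\partial T_i)$. For large $R$ and $H$, the probability of an exceptional birth in $[0,t]$ is at most $\ep$.

For large $N$, some $\zeta_i$ dies in $[t-\ep,t-\ep/2]$ with probability at least $1-\ep$. Consider the first such death, and suppose there has been no exceptional birth. Either $\partial\Sigma$ is part of a contour, or the comb, all connectors and the reservoirs $i,i+1$ are unused. In the second case, until a birth uses one of these pieces or a handle, contours containing $\partial\Sigma$ are born at rate at least
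\[
\lambda=w(\partial\Sigma)\,w(\partial T_1)^2\,W_*(\ell)^2 .
\]
The only non-exceptional competitors lie inside the two reservoirs and have total rate $2W(\ell)$. By Lemma \ref{res} we can choose $\ell$ so that $\lambda$ and $\lambda/W(\ell)$ are as large as we wish.

So, with probability at least $1-3\ep$, a contour containing $\partial\Sigma$ is present at a stopping time in $[t-\ep,t]$. It survives until $t$ with probability at least $1-\ep$. Thus $\E f(\eta_t)\ge1-4\ep$. \hfill$\square$

\section{Proof of Theorem \ref{trap}. Metastable traps}\label{pf3}

Now $d=2$, and configurations are even subgraphs of $\Z^2$. Our volume is a long rectangle with a slit. Near criticality a contour around the slit is so rough that its death leaves an abnormally empty configuration. We show that this deficit of edges is unlikely to be filled except by a new contour around the slit.

Let $S$ be the graph on $[0,n]\times[0,h]$, where $h$ is a large power of two and $n\ge h^2$ is a multiple of $3h$. Put $o=(0,0)$ and $o'=(n,0)$. Let $\cE_0$ be the set of even subgraphs of $S$, and $\cE_1$ the set of subgraphs with odd degree exactly at $o$ and $o'$. For $\lambda\in(0,1)$ put $Z_i(\lambda)=\sum_{\xi\in\cE_i}\lambda^{|\xi|}$. Let $\lambda_c=e^{-\be_c}$, and let $m$ be the measure $m(\xi)=\lambda_c^{|\xi|}/Z_0(\lambda_c)$ on $\cE_0\cup\cE_1$. Constants in this section do not depend on $h$ or $n$.

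\subsection{The random-cluster model}

We use the coupling of Grimmett and Janson (2009). An edge set $\omega$ with $k(\omega)$ components on the vertex set $V(S)$ contains $2^{|\omega|-|V(S)|+k(\omega)}$ elements of $\cE_0$. It contains as many elements of $\cE_1$ if it connects $o$ to $o'$, and none otherwise. Adding to $\xi$ each other edge with probability $\lambda$, we get
\begin{equation}\label{fk}
Z_0(\lambda)=2^{-|V(S)|}(1-\lambda)^{|E(S)|}\sum_\omega\Bigl(\frac{2\lambda}{1-\lambda}\Bigr)^{|\omega|}2^{k(\omega)},\qquad Z_1(\lambda)\le Z_0(\lambda).
\end{equation}
At $\lambda_c$ the summands define the critical random-cluster measure $\phi_S$, with $q=2$ and free boundary condition. For increasing events $\cal A$ the coupling gives
\begin{equation}\label{dom}
m(\cE_1)=\phi_S(o\leftrightarrow o'),\qquad m(\cE_1\cap{\cal A})\le\phi_S({\cal A})\le\phi({\cal A}),
\end{equation}
where $\phi$ is the critical measure on $\Z^2$. Besides the FKG inequality, we use four known facts.
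\begin{itemize}
\item[(a)] A rectangle of fixed aspect ratio is crossed with probability bounded away from $0$ and $1$, uniformly in its size and boundary condition (Duminil-Copin, Hongler and Nolin, 2011).
\item[(b)] For an event in a square, its probability under any boundary condition on the concentric square of twice the side is at most $C$ times its $\phi$-probability (Duminil-Copin, Sidoravicius and Tassion, 2017, Theorem 5 and the remarks after it).
\item[(c)] There is $\de>0$ such that the $\phi$-probability $\ep_h$ that $[0,h]^2$ is crossed by an open path with fewer than $h^{1+2\de}$ edges tends to zero. This follows from Theorem 1.3 of Aizenman and Burchard (1999). Its hypothesis is that $k$ well separated rectangles of some fixed aspect ratio are all crossed lengthwise with probability at most $Ce^{-ck}$. This holds by (a) and self-duality: whatever happens outside a neighbourhood of a thin rectangle, a dual circuit around one of its ends blocks it with probability at least $c$. At the lattice scale one closes boundedly many edges instead.
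\item[(d)] Let $\psi(u)$ be the change of the pressure per edge when the critical edge weight is multiplied by $e^u$. Then $\psi(u)\le\psi'(0)u+Cu^2\log(2+1/|u|)$ for all $u\neq0$. Indeed, by \eqref{fk} and the formula of Onsager (1944), $\psi$ is $C^1$ and $\psi''$ has a logarithmic singularity at zero.
\end{itemize}

\subsection{Three estimates in a critical strip}

Call $\xi\in\cE_1$ \emph{short} if it contains a path from $o$ to $o'$ with fewer than $2nh^\de$ edges.

\begin{lemma}\label{strip}
We have $m(\cE_1)\ge e^{-C_1n/h}$. For every $A>0$, if $h$ is large enough, there is a number $\bar N=\bar N(n,h)$ such that
\[
m(\xi\text{ is short})\le e^{-An/h},\qquad m\bigl(\,\bigl||\xi|-\bar N\bigr|\ge nh^\de\bigr)\le e^{-An/h}.
\]
\end{lemma}
\begin{proof}
For the first bound, combine $O(n/h)$ crossings by (a) and FKG, and open the $2h\le2n/h$ edges of the vertical sides.

For the second, consider the $n/3h$ squares $[3jh,(3j+1)h]\times[0,h]$. A short path crosses at least half of them with fewer than $12h^{1+\de}\le h^{1+2\de}$ edges. By \eqref{dom}, (b) and (c), this has measure at most $2^{n/3h}(C\ep_h)^{n/6h}$.

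For the third, write $X_T=|\omega\cap T|-\psi'(0)|T|$ for a set $T$ of edges. A \emph{tile} of side $\ell$ is the set of edges whose lower or left endpoint lies in a given square of $\ell^2$ vertices. Its translates partition the edges of $\Z^2$. By FKG, for either sign of $u$, the mean of a product of the variables $e^{uX_T}$ is at least the product of the means. Letting the number of tiles grow and using (d), we get
\begin{equation}\label{tile}
\phi(e^{uX_T})\le\exp\bigl(C\ell^2u^2\log(2+1/|u|)\bigr).
\end{equation}

For $\ell=4,8,\dots,h/4$, cover the bands $[h,n-h)\times[\ell,2\ell)$ and $[h,n-h)\times[h-2\ell,h-\ell)$ by tiles of side $\ell$. This leaves out at most $Cn$ edges of $S$. Split each band into three classes by taking every third tile. There are $J\le C\log h$ classes, and within each class the doubled squares are disjoint and lie in $S$.

Let $|u|\le C/h$. Conditionally on the edges outside the doubled square of a tile $T$, Jensen's inequality, (b) and \eqref{tile} give
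\[
\phi_S(e^{JuX_T}\mid\cdot\,)\le\bigl(C\phi(e^{Ju(h/\ell)X_T})\bigr)^{\ell/h}\le\exp\bigl(C\ell h^{-1}\log^3h\bigr).
\]
A class has at most $n/\ell$ tiles. H\"older's inequality over the classes yields
\[
\phi_S(e^{uX_{E(S)}})\le\exp(Cnh^{-1}\log^3h).
\]
Insert this in \eqref{fk} and expand the smooth functions of $\lambda$ to first order, with error $O(|E(S)|h^{-2})=O(n/h)$. For a suitable multiple $\bar N$ of $|E(S)|$ and $u=\pm1/h$, we get
\[
m(e^{u|\xi|})\le\frac{2Z_0(\lambda_ce^u)}{Z_0(\lambda_c)}\le\exp\bigl(u\bar N+Cnh^{-1}\log^3h\bigr).
\]
Markov's inequality gives the claim, because $h^\de-C\log^3h\to\infty$.
\end{proof}

\subsection{The bottleneck}

Fix $h$ for which Lemma \ref{strip} holds with $A=2C_1+12$. Let $\Lambda_n$ consist of the edges of $S$, those of its mirror image in the line $x_2=-1/2$, and the two \emph{rungs} joining $o$ and $o'$ to their images. Then $|\Lambda_n|\le5hn$. An even subgraph contains both rungs or neither. Let $\cal W$ be the event that it contains both, and let $\xi^+,\xi^-$ be its restrictions to the two strips. They lie in $\cE_1$ on $\cal W$ and in $\cE_0$ otherwise. Define
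\[
\cU={\cal W}\cup\bigl\{|\xi^+|\le\bar N-nh^\de\text{ and }|\xi^-|\le\bar N-nh^\de\bigr\}.
\]
Let $\cB$ be the event that one of $\xi^\pm$ is short or satisfies $\bigl||\xi^\pm|-\bar N\bigr|\ge nh^\de$.

\emph{If $\eta\notin\cB$ and $\ga\in\eta$, then $\eta$ and $\eta-\ga$ are both in $\cU$ or both outside it.} Suppose first that $\eta\in\cal W$. Either $\eta-\ga\in\cal W$, or $\ga$ contains the rungs. In the latter case $\ga$ joins the rungs inside each strip, by parity. Its removal then takes at least $2nh^\de$ edges from each strip, so $\eta-\ga\in\cU$. Suppose next that $\eta\notin\cal W$. Then $\ga$ lies in one strip, and the other has more than $\bar N-nh^\de$ edges. So neither configuration is in $\cU$.

The stationary flow between $\eta$ and $\eta-\ga$ is $\mu^{\Lambda_n}(\eta)$ in each direction. Hence the mean number of exits from $\cU$ per unit time is at most $5hn\,\mu^{\Lambda_n}(\cB)$.

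With $\lambda=e^{-\be}$, the odds of $\cal W$ are $\lambda^2Z_1(\lambda)^2/Z_0(\lambda)^2$, which is less than $1/4$ for all $\be\ge\be_c$. At $\be_c$, Lemma \ref{strip} gives
\[
\mu^{\Lambda_n}({\cal W})\ge ce^{-2C_1n/h},\qquad\mu^{\Lambda_n}(\cB)\le Ce^{-An/h}.
\]
For $\be_c\le\be\le\be_c+h^{-2}$, probabilities differ from the critical ones by a factor at most $e^{5n/h}$. Since ${\cal W}\subset\cU\subset{\cal W}\cup\cB$, we get $t_n^{-C}\le\mu^{\Lambda_n}(\cU)\le1/2$ for large $n$. Given $\eta_0\in\cU$, the probability of an exit before time $t_n=e^{n/h}$ is at most
\[
5hn\,t_n\,\frac{\mu^{\Lambda_n}(\cB)}{\mu^{\Lambda_n}(\cU)}\le Chn\,e^{-n/h}\le\frac14
\]
for large $n$. \hfill$\square$

\medskip\noindent{\bf Remark.} For $d=2$ and every $\be>\be_c$, the same coupling dominates $\mu^D$ by a subcritical random-cluster measure. Its cluster sizes have exponential tails (Hutchcroft, 2020), so \eqref{tail} holds for $G=G(D)$. No other use of the temperature was made in proving statements 3--5, or the existence and uniqueness of the tempered network started from $\mu^\Lambda$. These hold in the whole low-temperature phase. The failure in Theorem \ref{trap} is purely dynamical.

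\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Aizenman, M. and Burchard, A. (1999). H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} {\bf99}.

Balister, P. and Bollob\'as, B. (2007). Counting regions with bounded surface area. \emph{Comm. Math. Phys.} {\bf273}.

Bertini, L., Cancrini, N. and Cesi, F. (2002). The spectral gap for a Glauber-type dynamics in a continuous gas. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf38}.

Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} {\bf10}.

Cesi, F. (2001). Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields. \emph{Probab. Theory Related Fields} {\bf120}.

Chen, Z., Galanis, A., Goldberg, L. A., Perkins, W., Stewart, J. and Vigoda, E. (2021). Fast algorithms at low temperatures via Markov chains. \emph{Random Structures Algorithms} {\bf58}; arXiv:1901.06653.

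Dai Pra, P., Paganoni, A. M. and Posta, G. (2002). Entropy inequalities for unbounded spin systems. \emph{Ann. Probab.} {\bf30}.

Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.} {\bf374}.

Duminil-Copin, H., Hongler, C. and Nolin, P. (2011). Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} {\bf64}.

Duminil-Copin, H., Kozma, G. and Yadin, A. (2014). Supercritical self-avoiding walks are space-filling. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf50}.

Duminil-Copin, H., Sidoravicius, V. and Tassion, V. (2017). Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} {\bf349}.

Fern\'andez, R., Ferrari, P. A. and Garcia, N. L. (2001). Loss network representation of Peierls contours. \emph{Ann. Probab.} {\bf29}.

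Fern\'andez, R. and Procacci, A. (2007). Cluster expansion for abstract polymer models. New bounds from an old approach. \emph{Comm. Math. Phys.} {\bf274}.

Friedrich, T., G\"obel, A., Krejca, M. S. and Pappik, M. (2023). Polymer dynamics via cliques: new conditions for approximations. \emph{Theoret. Comput. Sci.} {\bf942}; arXiv:2007.08293.

G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W. and Schiller, L. (2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

Grimmett, G. and Janson, S. (2009). Random even graphs. \emph{Electron. J. Combin.} {\bf16}.

Hutchcroft, T. (2020). New critical exponent inequalities for percolation and the random cluster model. \emph{Probab. Math. Phys.} {\bf1}.

Kelly, D. G. and Sherman, S. (1968). General Griffiths' inequalities on correlations in Ising ferromagnets. \emph{J. Math. Phys.} {\bf9}.

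Kesten, H. (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} {\bf4}.

Lebowitz, J. L. and Mazel, A. E. (1998). Improved Peierls argument for high-dimensional Ising models. \emph{J. Stat. Phys.} {\bf90}.

Lu, S. L. and Yau, H.-T. (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. \emph{Comm. Math. Phys.} {\bf156}.

Madras, N. (1999). A pattern theorem for lattice clusters. \emph{Ann. Comb.} {\bf3}.

Onsager, L. (1944). Crystal statistics I. \emph{Phys. Rev.} {\bf65}.

Stroock, D. W. and Zegarli\'nski, B. (1992). The logarithmic Sobolev inequality for discrete spin systems on a lattice. \emph{Comm. Math. Phys.} {\bf149}.

\endgroup
\end{document}
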